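# Take Your Chances: Pure Equilibria for Random-Order Scheduling on Unrelated Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a scheduling game, selfish jobs choose machines, and each machine processes its jobs according to a local policy. Four classical policies are Makespan, ShortestFirst, LongestFirst and Random. On unrelated machines the first two always admit a pure Nash equilibrium and the third may have none. Under Random, each machine uses a uniformly random order. Better responses are known to cycle, and the existence of an equilibrium has remained open for three or more machines.

We prove that a pure Nash equilibrium always exists under Random. The proof lets jobs respond to fictional loads, which are raised so that the real loads stay within shrinking intervals. We also reduce the computation of an equilibrium to polynomially many mean-payoff games, so that recent algorithms for those games yield one in polynomial time. Existence extends to all games in which a job pays the load of the other jobs plus $\lambda\ge1$ times its own size, and to jobs that choose bases of matroids. It fails if $\lambda<1$ or if two machines use different values of $\lambda$. In particular, a mixture of Random and Makespan machines may have no equilibrium, and deciding whether it has one is NP-complete.

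## 1 Introduction

Consider a computing cluster whose machines differ in hardware, so that a job may be fast on one machine and slow on another. Every user submits her job where she expects it to finish first. The machines know nothing about the lengths or owners of their jobs, and simply run them in random order. Will there be an assignment that no user wants to change, or can every assignment leave someone dissatisfied?

This is the scheduling game on unrelated machines under the Random policy. Immorlica, Li, Mirrokni and Schulz [12] analyzed it together with the Makespan, ShortestFirst and LongestFirst policies. Its price of anarchy on $m$ machines is $\Theta(m)$, but that bound concerns only instances that have a pure equilibrium. Caragiannis [5] and Cohen, Dürr and Nguyen [7] showed that better responses can cycle, which rules out a potential function. In the comparison of policies in [5, Table 1], Random is the only one of the four for which existence is marked as unknown. To our knowledge, the strongest positive results cover restricted identical machines [12], related machines, and two unrelated machines [7].

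### 1.1 Our results

Section 2 introduces $\lambda$-games, in which a job pays the load of the other jobs on its machine plus $\lambda$ times its own size. Makespan is the case $\lambda=1$ and Random is the case $\lambda=2$. We address three questions.

- Does every game under Random have a pure Nash equilibrium?
- Can an equilibrium be found efficiently?
- For which other parameters and strategy sets is an equilibrium guaranteed?

Section 3 answers the first question affirmatively, for every $\lambda\ge1$. Each machine announces a *fictional load*, which is a lower bound on its real load, and jobs choose machines according to these announcements. We raise the fictional loads while lowering an upper bound on each real load. Once the gap between the bounds is about the size of a job on that machine, the job can be fixed there for good.

Section 4 answers the second question by computing each raising step through mean-payoff games. The polynomial running time relies on a recent algorithm for these games [17]. The existence proof is elementary and does not use it.

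Sections 5 and 6 treat the third question. We extend existence to matroid strategy sets, and we determine exactly which sets of parameters guarantee an equilibrium. Table 1 summarizes the results.

| Machines | Equilibrium guaranteed? | Complexity |
|---|---|---|
| Random | Yes (§3) | Finding one takes polynomial time (§4) |
| Common fixed rational $\lambda>1$ | Yes (§3) | Finding one takes polynomial time (§4) |
| Common $\lambda\ge1$, matroid strategies | Yes (§5) | |
| Common $\lambda<1$, or two different parameters | No (§6.1) | |
| Some Random, some Makespan | No (§6.1) | Deciding existence is NP-complete (§6.2) |

*Table 1. Equilibria on unrelated machines. The relevant section is in parentheses.*

### 1.2 Related work

The Makespan and Random cost models both go back to Koutsoupias and Papadimitriou [14]. The design of local policies was initiated by Christodoulou, Koutsoupias and Nanavati [6]. On unrelated machines, Makespan [10] and ShortestFirst [12] induce potential games, whereas LongestFirst may have no equilibrium [9]. Cole et al. [8] obtain a potential game from a different randomized policy, whose probabilities depend on the processing times. The work closest to ours is [7], which gives quadratic potentials for Random on related machines and on two unrelated machines.

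A $\lambda$-game is a singleton congestion game with resource-dependent weights and player-specific costs. Milchtaich [15] showed that weights and player-specific costs together can destroy equilibria. Ackermann, Röglin and Vöcking [1] proved that either feature alone is harmless for matroid strategy sets. Equilibria can also fail in singleton games where a resource-dependent weight multiplies the player's cost [18].

Our procedure is an ascending auction in the tradition of Kelso and Crawford [13]. Gopalakrishnan et al. [11] construct equilibria of replication games by letting nodes respond to fictional players that are withdrawn in controlled steps. Our fictional loads are a device of the same kind, although the invariant we maintain is a pair of load bounds rather than an equilibrium. Section 4 uses the known reduction from max-atom systems to mean-payoff games [2, 4, 16], and monotone circuits for weighted threshold functions, due to Beimel and Weinreb [3].

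## 2 A basic model for $\lambda$-games

There are jobs $1,\dots,n$ and machines $1,\dots,m$, with $m\ge2$. Job $j$ has *size* $p_{jv}>0$ on machine $v$. Machine $v$ has an initial load $b_v\ge0$ and a parameter $\lambda_v>0$. In an assignment $\sigma$, the *load* of $v$ is
$$L_v=b_v+\sum_{j:\,\sigma(j)=v}p_{jv}.$$

**Costs.** A job $j$ on machine $v$ pays $L_v+(\lambda_v-1)p_{jv}$. After moving to another machine $w$, it would pay $L_w+\lambda_wp_{jw}$. An assignment is a *pure Nash equilibrium*, or simply an *equilibrium*, if no job can strictly lower its cost by moving. If every machine has the same parameter $\lambda$, we speak of a *$\lambda$-game* and write $\mu=\lambda-1$.

**Scheduling policies.** Let $t_{jv}$ denote processing times. Under Makespan, a job pays the total processing time on its machine, so we take $p_{jv}=t_{jv}$ and $\lambda_v=1$. Under Random, every other job precedes $j$ with probability $1/2$. The expected completion time of $j$ on $v$ is therefore
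$$t_{jv}+\frac12\sum_{i\ne j:\,\sigma(i)=v}t_{iv}.$$
This is the cost above with $p_{jv}=t_{jv}/2$ and $\lambda_v=2$.

**Forbidden machines.** We may forbid some job–machine pairs, provided every job keeps an allowed machine. To simulate this, give the forbidden pairs of job $j$ the size $P^j$, for a sufficiently large $P$. The highest-numbered job on a forbidden machine then always wants to move. If no job is on a forbidden machine, no job wants to move to one. Hence the equilibria are unchanged. An initial load can in turn be simulated by a job with just one allowed machine.

**Normalization.** A game has finitely many possible cost values. Multiplying all sizes and initial loads by a constant preserves equilibria. In Sections 3–5 we therefore assume that

> **(N)** any two distinct numbers of the form $b_v+\sum_{i\in S}p_{iv}+\lambda p_{jv}$, with $j\notin S$, differ by at least $4$.

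It then suffices to find an assignment in which every move gains less than $4$.

## 3 Existence of equilibria

Fix a $\lambda$-game with $\lambda>1$. At any time, each job is either *free* or *fixed*. A fixed job never changes its machine.

**Fictional loads.** Each machine $v$ has an integer counter $z_v$, and its fictional load is $\ell_v=z_v/n$. Job $j$ sees this load rounded by the function
$$h_j(x)=\left\lfloor\frac{x+j-1}{n}\right\rfloor .$$
Increasing $x$ by one increases exactly one of $h_1(x),\dots,h_n(x)$. This prevents several jobs from leaving a machine at once. We also have $h_j(x+n)=h_j(x)+1$.

The *quote* of machine $v$ to job $j$ is $q_{jv}(z)=h_j(z_v)+\lambda p_{jv}$. It satisfies
$$|q_{jv}(z)-(\ell_v+\lambda p_{jv})|<1. \tag{1}$$
Each free job goes to the machine with the smallest quote, with ties broken toward the smaller machine index. Let $a_j(z)$ be that quote. Together with the fixed jobs, this defines an assignment $\sigma(z)$ with loads $L_v(z)$.

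We write $e_v$ for the $v$th unit vector and $\mathbf 1$ for the all-ones vector.

**Lemma 1.** *Keep the fixed jobs unchanged. Let $d$ be a positive integer, and let $z\le z'\le z+nd\mathbf 1$.*

1. *The assignment $\sigma(z+e_v)$ either equals $\sigma(z)$ or is obtained from it by moving one free job from $v$ to another machine.*
2. *If $z'_v=z_v$, every job on $v$ in $\sigma(z)$ is on $v$ in $\sigma(z')$.*
3. *If $z'_v=z_v+nd$, every job on $v$ in $\sigma(z')$ is on $v$ in $\sigma(z)$.*
4. *For every free job $j$, we have $a_j(z)\le a_j(z')\le a_j(z)+d$.*

*Proof.* Incrementing $z_v$ raises just one quote, and that quote belongs to $v$. This gives the first statement. From $z$ to $z'$, every quote rises by an amount between $0$ and $d$. The quotes of $v$ rise by $0$ in the second statement and by exactly $d$ in the third. The remaining claims follow, since the rule for ties does not change. ∎

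**Ceilings.** The algorithm also maintains a real number $\Lambda$, the *level*. The *ceiling* of machine $v$ is
$$H_v=\frac{\Lambda+\mu\ell_v}{\lambda}.$$
We maintain two invariants.

- **(I1)** Every machine $v$ satisfies $L_v\ge\ell_v$.
- **(I2)** Every machine $v$ that holds a free job satisfies $L_v\le H_v$.

The reason for this choice is that $H_v-\ell_v=p_{jv}$ exactly when $\ell_v+\lambda p_{jv}=\Lambda$. Suppose the quote of a job $j$ on $v$ has reached the level, and ignore rounding. As long as $L_v\le H_v$, the other jobs on $v$ contribute at most the fictional load, so $j$ pays at most its quote. By (I1), it would pay at least its quote anywhere else.

**The algorithm.**

*Initialization.* All jobs are free, $z=0$, and $\Lambda=\Lambda_0:=\lambda\max_vL_v(0)$. Both invariants hold.

*Step of the algorithm.* If no job is free, stop. Otherwise let
$$g=\Lambda-1-\max_{j\text{ free}}a_j(z).$$
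There are two cases.

*Case $g<2\lambda$ (fixing step).* Fix a free job with the largest $a_j(z)$ on its current machine. The assignment does not change, and the invariants are preserved.

*Case $g\ge2\lambda$ (raising step).* Let $d=\lfloor g/(2\lambda)\rfloor\ge1$. Call an integer vector $z'$ *supported* if $z\le z'\le z+nd\mathbf 1$ and, for every machine $v$,
$$z'_v=z_v\qquad\text{or}\qquad L_v(z')\ge\ell_v+d .$$
Here $\ell_v=z_v/n$ is the fictional load at the start of the step. The vector $z$ itself is supported. Choose a supported vector $z'$ that is *maximal*, meaning that no $z'+e_v$ is supported. Replace $z$ by $z'$, and replace $\Lambda$ by $\Lambda'=\Lambda-\mu d$.

A maximal vector can be found by incrementing counters one at a time for as long as possible. In the next lemma, primes denote values after the step.

**Lemma 2.** *Suppose that (I1) and (I2) hold before a raising step. Then the following statements hold.*

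1. *Every machine $v$ satisfies $\ell'_v\ge\ell_v$ and $H'_v\le H_v$.*
2. *The invariants (I1) and (I2) hold after the step.*
3. *Every machine $v$ satisfies $L'_v\le\max\{L_v,H'_v\}$.*

*Proof.* We have $\ell_v\le\ell'_v\le\ell_v+d$ and
$$H'_v-H_v=\frac{\mu}{\lambda}(\ell'_v-\ell_v-d).$$
This proves the first statement. It also shows that $H'_v=H_v$ when $z'_v=z_v+nd$.

We next verify (I1). If $z'_v=z_v$, Lemma 1(2) gives $L'_v\ge L_v\ge\ell_v=\ell'_v$. Otherwise $L'_v\ge\ell_v+d\ge\ell'_v$, because $z'$ is supported.

For (I2), let $v$ hold a free job in $\sigma(z')$. We consider two cases.

First suppose that $z'_v=z_v+nd$. By Lemma 1(3), machine $v$ has gained no job. In particular, it held a free job before the step. Hence $L'_v\le L_v\le H_v=H'_v$.

Now suppose that $z'_v<z_v+nd$. By Lemma 1(1), incrementing $z'_v$ does not decrease the load of any other machine. Since $z'+e_v$ is not supported, it follows that
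$$L_v(z'+e_v)<\ell_v+d .$$
Let $j$ be the job that leaves $v$ under this increment. If no job leaves, let $j$ be any free job on $v$. In both cases
$$L'_v<\ell_v+d+p_{jv}\le\ell'_v+d+p_{jv}. \tag{2}$$
Job $j$ is free and is on $v$ in $\sigma(z')$. By (1), Lemma 1(4) and the choice of $d$,
$$\ell'_v+\lambda p_{jv}<a_j(z')+1\le a_j(z)+d+1\le\Lambda-2\lambda d+d. \tag{3}$$
Multiplying (2) by $\lambda$ and using (3), we obtain
$$\lambda L'_v<\mu\ell'_v+(\ell'_v+\lambda p_{jv})+\lambda d<\mu\ell'_v+\Lambda-\mu d=\lambda H'_v .$$
This proves (I2).

For the third statement, a machine that holds a free job after the step has $L'_v\le H'_v$ by (I2). Any other machine holds only fixed jobs, so $L'_v\le L_v$. ∎

**Theorem 1.** *For every $\lambda\ge1$, every $\lambda$-game has a pure Nash equilibrium. In particular, every scheduling game on unrelated machines under the Random policy has one.*

*Proof.* The case $\lambda=1$ is known [10], so let $\lambda>1$. There are at most $n$ fixing steps. A raising step occurs only when $\Lambda>0$, and it lowers $\Lambda$ by at least $\mu$. Thus the algorithm stops. Let $L^*$ be the vector of final loads.

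Consider a job $j$, and let $v$ be its final machine. Let $z$, $\ell$, $\Lambda$ and $H$ be the values just before $j$ is fixed, and put $a=a_j(z)$. The rule for fixing gives
$$\Lambda<a+1+2\lambda .$$

At that moment $L_v\le H_v$, by (I2). Statements 1 and 3 of Lemma 2 show inductively that the load of $v$ never exceeds this number $H_v$ afterwards. Using (1), the final cost of $j$ is
$$L^*_v+\mu p_{jv}\le\frac{\Lambda+\mu(\ell_v+\lambda p_{jv})}{\lambda}<\frac{a+1+2\lambda+\mu(a+1)}{\lambda}=a+3. \tag{4}$$

Now let $w\ne v$. Fictional loads never decrease, so (I1) gives $L^*_w\ge\ell_w$. After a move to $w$, job $j$ would pay
$$L^*_w+\lambda p_{jw}\ge\ell_w+\lambda p_{jw}>q_{jw}(z)-1\ge a-1 .$$
Every move therefore gains less than $4$. By (N), no move gains anything. ∎

## 4 Computing an equilibrium

Fix a rational $\lambda>1$, and suppose that the sizes and initial loads are rational. We scale them so that all $b_v$, $p_{jv}$ and $\lambda p_{jv}$ are integer multiples of $4$. This ensures (N), and the input length grows only polynomially.

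By (I1), no counter exceeds $n$ times the largest possible load. Incrementing counters one at a time therefore gives a pseudo-polynomial algorithm. To do better, we first bound the number of steps and then perform each raising step at once.

**Lemma 3.** *The algorithm performs $O\big(n\frac{\lambda}{\mu}\log(2+\Lambda_0)\big)$ steps.*

*Proof.* In a raising step we have $d\ge g/(4\lambda)$. The level falls by $\mu d$, and the largest quote of a free job does not fall. Hence the next value of $g$ is at most $(1-\mu/(4\lambda))g$. We always have $g\le\Lambda_0$, and a raising step requires $g>1$. Thus each of the $n$ fixing steps is preceded by $O(\frac{\lambda}{\mu}\log(2+\Lambda_0))$ consecutive raising steps. ∎

**Max-atom systems.** A *max-atom* is an inequality $x\le\max\{y,y'\}+c$, where $x,y,y'$ are integer variables and $c$ is an integer written in binary. We use two known results.

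- Satisfiability of a system of max-atoms reduces in polynomial time to solving mean-payoff games [2, 4, 16].
- Mean-payoff games with integer weights written in binary can be solved in deterministic polynomial time. Specifically, [17] refines an earlier bound of OpenAI and computes all values of a game with $N$ vertices and $M$ edges in $O(M+N^{181})$ arithmetic operations on numbers of polynomial length.

Max-atoms can express $x\le y+c$. With auxiliary variables, they can also express that $x$ is at most a minimum or a maximum of several such terms. Adding the same integer to all variables preserves solutions. We may therefore designate one variable as zero and compare the others with constants.

The next lemma expresses a weighted threshold condition. Polynomial monotone circuits for such conditions are due to Beimel and Weinreb [3]. We include a construction for completeness.

**Lemma 4.** *Given nonnegative integers $w_1,\dots,w_N$ and an integer $W$, one can construct in polynomial time a max-atom system with the following property. Integer values of $k,s_0,\dots,s_N$ extend to a solution if and only if*
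$$k\le s_0\qquad\text{or}\qquad\sum_{j\ge1:\,k\le s_j}w_j\ge W .$$

*Proof.* If $W\le0$, take the empty system. Otherwise, let $\xi_j$ be the truth value of $k\le s_j$. We first build an AND/OR circuit for the threshold condition.

Choose the least $B\ge1$ such that $2^B$ exceeds $W$ and all the $w_j$. Add a constant true input of weight $2^B-W$. We must now test whether the true inputs have total weight at least $2^B$.

Start with an empty list $C_0$. For $i=0,\dots,B-1$, take the list $C_i$ together with the inputs whose weight has bit $i$ set. Sort this list, true entries first, using comparators made of one AND gate and one OR gate. Let $C_{i+1}$ consist of the entries in positions $2,4,6,\dots$. This halves the number of true entries, rounding down. By induction, the number of true entries of $C_i$ is
$$\Big\lfloor 2^{-i}\sum_{j\text{ true}}(w_j\bmod 2^i)\Big\rfloor ,$$
where the sum includes the added input. Each list $C_i$ has at most $N+1$ entries. The OR of $\xi_0$ and the entries of $C_B$ computes the required condition. This function is not constant, so all constants can be eliminated from the circuit.

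Now replace each input $\xi_j$ by $s_j$, each AND by a minimum, and each OR by a maximum. The original circuit accepts exactly when the new one has value at least $k$. Introduce a variable for each gate, bounded above by the minimum or maximum of the gate's inputs, and require $k$ to be at most the output. ∎

**Lemma 5.** *A maximal supported vector can be computed with polynomially many satisfiability tests for max-atom systems of polynomial size.*

*Proof.* Consider a raising step with counters $z$ and step length $d$. For a free job $j$ and distinct machines $v,w$, put
$$c_{jvw}=\begin{cases}\lambda(p_{jw}-p_{jv})-1&\text{if }w<v,\\ \lambda(p_{jw}-p_{jv})&\text{if }w>v.\end{cases}$$
Since quotes are integers, $j$ is on $v$ in $\sigma(z')$ if and only if
$$h_j(z'_v)\le h_j(z'_w)+c_{jvw}\quad\text{for all }w\ne v. \tag{5}$$
Let $B_v$ be $b_v$ plus the total size of the fixed jobs on $v$. Put $W_v=\lceil\ell_v+d-B_v\rceil$. For $r\in\{0,\dots,n-1\}$, put $\kappa_{vr}=\lfloor(z_v-r)/n\rfloor$.

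We represent each new counter by one variable $k_{vr}$ for each residue $r$. With further variables $y_{jv}$ and $s_{jvr}$ for the free jobs, we impose the following conditions for all indices.

- **(C1)** $\kappa_{vr}\le k_{vr}\le\kappa_{vr}+d$.
- **(C2)** $y_{jv}\le\max_r\,(k_{vr}+h_j(r))$.
- **(C3)** $s_{jvr}\le y_{jw}+c_{jvw}-h_j(r)$ for all $w\ne v$.
- **(C4)** $k_{vr}\le\kappa_{vr}$, or $\sum_{j:\,k_{vr}\le s_{jvr}}p_{jv}\ge W_v$.

By Lemma 4, these conditions form a max-atom system of polynomial size. Below we use the identity $h_j(nk+r)=k+h_j(r)$.

First, take a solution and define $z'_v=\max_r(nk_{vr}+r)$. By (C1), we have $z\le z'\le z+nd\mathbf1$. By (C2), we have $y_{jv}\le h_j(z'_v)$. Suppose that $z'_v>z_v$, and let $r$ attain the maximum. Then $k_{vr}>\kappa_{vr}$, so the second alternative of (C4) holds. Every job counted in that sum satisfies, for all $w\ne v$,
$$h_j(z'_v)=k_{vr}+h_j(r)\le y_{jw}+c_{jvw}\le h_j(z'_w)+c_{jvw}.$$
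By (5), these jobs are on $v$. Thus $L_v(z')\ge\ell_v+d$, and $z'$ is supported.

Conversely, take a supported vector $z'$. Set $k_{vr}=\lfloor(z'_v-r)/n\rfloor$ and $y_{jv}=h_j(z'_v)$, and give each $s_{jvr}$ the largest value allowed by (C3). Conditions (C1)–(C3) hold. If $z'_v=z_v$, the first alternative of (C4) holds. Otherwise the free jobs on $v$ have total size at least $W_v$. Each of them satisfies $k_{vr}+h_j(r)\le h_j(z'_v)$, and hence $k_{vr}\le s_{jvr}$ by (5). So the second alternative holds.

For an integer vector $x$, add the constraints
$$k_{v,\,x_v\bmod n}\ge\lfloor x_v/n\rfloor\quad\text{for all }v.$$
The two constructions above show that the enlarged system is satisfiable if and only if some supported vector $z'$ satisfies $z'\ge x$. Binary search on $x_1$, then on $x_2$, and so on, finds the lexicographically largest supported vector. This vector is maximal. ∎

**Theorem 2.** *For every fixed rational $\lambda>1$, finding an equilibrium of a $\lambda$-game reduces in polynomial time to solving polynomially many mean-payoff games. Consequently, an equilibrium under the Random policy can be found in deterministic polynomial time.*

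*Proof.* Combine the algorithm of Section 3 with Lemmas 3 and 5 and the two results quoted above. All numbers have polynomial length: the counters are bounded by (I1), and the level is $\Lambda_0$ minus a multiple of $\mu$ that is at most $\Lambda_0$. ∎

## 5 A general framework with matroid strategies

A job may need several machines, for example to run a prescribed number of replicas. In a *matroid $\lambda$-game*, each job $j$ has its own matroid on the set of machines. It chooses a base and places a *task* $(j,v)$ of size $p_{jv}$ on each machine $v$ of that base. It pays the sum of $L_v+\mu p_{jv}$ over its tasks.

**Theorem 3.** *For every $\lambda\ge1$, every matroid $\lambda$-game has a pure Nash equilibrium.*

*Proof.* Let $\lambda>1$. We run the algorithm of Section 3 with the following changes.

- Tasks are fixed individually. A fixed task keeps the quote that it had when it was fixed.
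- Each job uses the greedy base for its current quotes, with ties broken by machine index.
- A task is *free* if it is in use and not fixed. We let $a_j$ be the largest quote of a free task of $j$.
- A fixing step fixes a free task with the largest quote. The algorithm stops when no task is free.

The greedy base contains $v$ exactly when $v$ is not spanned by the machines that precede it in the order of quotes. Therefore a task stays in use if its own quote is unchanged while others rise. Likewise, a task cannot come into use if its quote rises at least as much as every other quote of the same job.

The first observation shows that fixed tasks stay in use. It also shows that raising a single quote can remove only the corresponding task, replacing it by a task on another machine. Together, the two observations give statements 1–3 of Lemma 1 for tasks. The free tasks of $j$ form the greedy base of the matroid obtained by contracting its fixed tasks. That base minimizes the largest quote, which gives statement 4.

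The proof of Lemma 2 now applies to tasks, since the quote of a free task of $j$ is at most $a_j$. There are at most $nm$ fixing steps, so the algorithm stops. As in (4), a task $(j,v)$ fixed with quote $a$ has final cost less than $a+3$.

Suppose that exchanging $v$ for $w$ in the final base of $j$ gives another base. The final base is greedy, so the final quote of $(j,w)$ is at least $a$. This task is not fixed. By (1) and (I1), it would cost more than $a-1$. Hence (N) implies that the exchange is not profitable. The cost of each possible task of $j$ is determined by the other jobs alone, so a base with no profitable single exchange is a best response.

For $\lambda=1$, take equilibria for a sequence of parameters decreasing to $1$. Some profile occurs infinitely often, and its equilibrium inequalities hold in the limit. ∎

## 6 Non-existence of equilibria and the associated decision problem

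We return to jobs that choose a single machine, and allow the machines to have different parameters.

### 6.1 The parameters that guarantee an equilibrium

**Theorem 4.** *Let $\Omega$ be a nonempty set of positive reals. Every game whose machine parameters lie in $\Omega$ has an equilibrium if and only if $\Omega=\{\lambda\}$ for some $\lambda\ge1$.*

*Proof.* Sufficiency is Theorem 1. For necessity, choose $\lambda,\lambda'\in\Omega$ such that either $\lambda=\lambda'<1$ or $1\le\lambda<\lambda'$. There are positive numbers $s,t$ with
$$0<\alpha<s-t-4,\qquad\text{where }\alpha=\lambda s-\lambda'(t-2)-3. \tag{6}$$
In the first case, take $t=2$ and $s$ large. In the second case, take $t$ large and choose $s$ so that $\alpha=1$. Then $s-t$ tends to infinity with $t$, because $\lambda'>\lambda$.

We use four machines. Machine 2 has parameter $\lambda'$, and the others have parameter $\lambda$. The four jobs have the following sizes, where a dash marks a forbidden pair.

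| Job | Machine 1 | Machine 2 | Machine 3 | Machine 4 |
|---|---|---|---|---|
| $A$ | $t+3$ | – | – | $p_{A4}$ |
| $B$ | $1$ | $2$ | – | – |
| $C$ | – | $t$ | $s$ | – |
| $D$ | $2$ | – | $1$ | – |

Choose the initial loads so that
$$(b_2+2\lambda')-(b_1+\lambda)=\tfrac52,\qquad(b_3+\lambda s)-(b_2+\lambda't)=\tfrac12 .$$
They are nonnegative if $b_1$ is large enough. These equations imply $(b_1+2\lambda)-(b_3+\lambda)=\alpha$. Let $b_4=0$, and choose $p_{A4}$ so that $\lambda p_{A4}=b_1+\lambda(t+3)+\frac32$.

Write $X_v=1$ if job $X$ is on machine $v$, and $X_v=0$ otherwise. We compare the two choices of each job.

- For $A$, the cost on 1 minus the cost on 4 is $B_1+2D_1-\frac32$. Thus $A$ prefers 1 if $D_1=0$, and prefers 4 otherwise.
- For $B$, the cost on 2 minus the cost on 1 is $\frac52+tC_2-(t+3)A_1-2D_1$. Thus $B$ prefers 2 if $A_1=1$, and prefers 1 otherwise.
- For $C$, the cost on 3 minus the cost on 2 is $\frac12+D_3-2B_2$. Thus $C$ prefers 3 if $B_2=1$, and prefers 2 otherwise.
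- For $D$, the cost on 1 minus the cost on 3 is $\alpha+(t+3)A_1+B_1-sC_3$. By (6), $D$ prefers 1 if $C_3=1$, and prefers 3 otherwise.

All these preferences are strict. An equilibrium would satisfy $A_1=B_2=C_3=D_1=1-A_1$, which is impossible. ∎

**A gadget with Random and Makespan machines.** Take $\lambda=1$, $\lambda'=2$, $t=6$, $s=12$ and $b_1=\frac12$, and double all sizes and initial loads. We obtain a gadget $G$ in which machine 2 uses Random and the other machines use Makespan. Machines 1 and 3 have initial load $1$, and the processing times are as follows.

| Job | Machine 1 | Machine 2 | Machine 3 | Machine 4 |
|---|---|---|---|---|
| $A$ | 18 | – | – | 22 |
| $B$ | 2 | 8 | – | – |
| $C$ | – | 24 | 24 | – |
| $D$ | 4 | – | 2 | – |

The gadget has no equilibrium, although each of the two policies guarantees one when used on all machines.

### 6.2 NP-completeness

**Theorem 5.** *It is NP-complete to decide whether a game on unrelated machines, each using Random or Makespan, has a pure Nash equilibrium.*

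*Proof.* Membership in NP is immediate. We reduce from 3SAT. Given a formula with $k$ clauses, create one copy of $G$ for each clause, and add the following.

- Each literal has its own Makespan machine.
- Each variable has a job of processing time $34$, allowed on the machines of its two literals. We call a literal true if this job is on its machine.
- Each occurrence of a literal in a clause has a job with two allowed machines. It takes time $1/(3k)$ on the literal's machine and time $4$ on machine 4 of the clause's gadget.

An occurrence job pays between $4$ and $34$ on the gadget's machine. On its literal's machine, it pays at most $1$ if the literal is false and more than $34$ if the literal is true. In an equilibrium, it is therefore in the gadget exactly when its literal is true.

If a clause has no true literal, its gadget carries no additional load, and one of its four jobs wants to move. Thus every equilibrium defines a satisfying assignment.

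Conversely, take a satisfying assignment, and place the variable and occurrence jobs accordingly. The occurrence jobs are playing best responses. Each variable job pays $34$ and would pay at least $34$ after a move. In each gadget, put $A$ and $D$ on machine 1, $B$ on machine 2, and $C$ on machine 3. Jobs $B$, $C$ and $D$ are playing best responses by the comparisons in the proof of Theorem 4. Job $A$ pays $23$ and would pay at least $26$ on machine 4. This is an equilibrium. ∎

## 7 Concluding remarks

We have shown that the Random policy always admits a pure Nash equilibrium on unrelated machines, even though it has no potential function. This completes the picture of equilibrium existence for the four classical policies. Within the family of $\lambda$-games, a common parameter $\lambda\ge1$ is exactly what guarantees existence.

Our algorithm is centralized, and its moves need not improve the real costs of the jobs. We do not know whether some sequence of better responses leads to an equilibrium from every initial assignment. It would also be useful to have a polynomial algorithm that avoids general mean-payoff games, since the resulting exponent is very large. Finally, the ceilings in our proof depend on the cost being linear in the load and in the job's own size. They do not directly apply to the mechanism BCOORD, the other policy whose equilibria were left open in [5].
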